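\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}

\begin{document}

\title{A sharp Bavard duality for conjugation-invariant norms on arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawasaki proved a Bavard-type duality between conjugation-invariant norms and subset-controlled quasimorphisms under a displacement hypothesis on the group.
K\k{e}dra detected undistorted elements of any group by functions whose defect is controlled by the norm itself.
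We show that, on any group, the stable norm of an element is attained by a homogeneous $1$-Lipschitz function whose defect is controlled by norms of commutators alone, with the optimal constant.
The same method gives an exact Bavard duality for partial quasimorphisms and for invariant partial quasimorphisms.
We also answer Kawasaki's problem on displaceable subgroups in the negative, and prove its intended application to heavy subsets directly, at the price of one more stabilization.
\end{abstract}
\maketitle

\section{Definitions and Results}

\subsection{Definitions}
Conjugation-invariant norms were introduced by Burago, Ivanov and Polterovich \cite{BIP}. We write $[x,y]=xyx^{-1}y^{-1}$. Throughout, $N$ is a normal subgroup of a group $G$; the principal case is $N=G$.

\begin{defi}
A \textit{pseudo-norm} on $N$ is a function $\nu\colon N\to\R_{\ge0}$ with $\nu(1)=0$, $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)+\nu(y)$. It is a \textit{norm} if it vanishes only at $1$. Its \textit{stabilization} is $s\nu(x)=\lim_{n\to\infty}\nu(x^n)/n$.
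A function on $N$ is \textit{$G$-invariant} if it is constant on $G$-conjugacy classes. For $G=N$ we say \textit{conjugation-invariant}.
\end{defi}

For a subgroup $H$ of $G$, the \textit{fragmentation norm} $\nu_H(x)$ is the least number of conjugates of elements of $H$ whose product is $x$. If it is finite everywhere, $G$ is \textit{c-generated} by $H$. The next notion goes back to Entov and Polterovich \cite{EP06}.

\begin{defi}
Let $\rho$ be a conjugation-invariant pseudo-norm on $N$. A function $\phi\colon N\to\R$ is a \textit{$\rho$-quasimorphism} (or \textit{partial quasimorphism}) if, for some $C\ge0$,
\[|\phi(xy)-\phi(x)-\phi(y)|\le C\min\{\rho(x),\rho(y)\}\qquad(x,y\in N).\]
The least such $C$ is the \textit{defect} $D_\rho(\phi)$. For $\rho=\nu_H$ we speak of \textit{$H$-quasimorphisms} and write $D_H(\phi)$.
We call $\phi$ \textit{homogeneous} if $\phi(x^n)=n\phi(x)$ for all $n\in\Z$, and \textit{semi-homogeneous} if this holds for all $n\ge0$.
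\end{defi}

Our duality pairs the following two quantities.

\begin{defi}
For a conjugation-invariant pseudo-norm $\nu$ on $G$, put
\[\delta_\nu(x)=\sup_{y\in G}\nu([y,x]).\]
For a function $\phi\colon N\to\R$, put
\[\osc_\phi(x)=\sup_{y,z\in N}\bigl|(\phi(xy)-\phi(y))-(\phi(xz)-\phi(z))\bigr|,\]
and let $D^*_\rho(\phi)$ be the least $C\ge0$ such that $\osc_\phi\le C\rho$.
\end{defi}

The identity $[y,xx']=[y,x]\cdot x[y,x']x^{-1}$ shows that $\delta_\nu$ is a conjugation-invariant pseudo-norm. For Hofer's norm it was studied by Lalonde and Polterovich \cite{LP}. We have $\delta_\nu\le2\nu$, but $\delta_\nu$ can be far smaller. For instance, $\delta_{cl}\le1$ for the commutator length $cl$ of a perfect group.

\subsection{Earlier work}
Bavard \cite{Bav} proved that $scl(g)=\sup_\phi\phi(g)/2D(\phi)$ for $g\in[G,G]$. Here $\phi$ ranges over the homogeneous quasimorphisms of non-zero defect $D(\phi)$, and an empty supremum is $0$. There are versions for $W$-length \cite{CZ}, for mixed commutator length \cite{KKMM}, and for chains \cite{C,KKMMM2,KKMMM3}.

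Kawasaki treated general norms under the following hypothesis. For $K\subset G$, let $\mathrm D^f_H(K)$ consist of those $h_0\in G$ such that, given finitely many conjugates of $H$, some conjugate $h$ of $h_0$ makes $hKh^{-1}$ commute with all of them. Let $E_{H,\nu}(K)$ be the infimum of $\nu$ on $\mathrm D^f_H(K)$. One writes $H\in\mathsf{FM}(G)$ if $H$ c-generates $G$ and $\mathrm D^f_H(K)\ne\emptyset$ whenever $K$ is a finite union of conjugates of $H$.

\begin{thm}[\cite{Ka17}]\label{kawasaki}
Suppose that $\mathsf{FM}(G)\ne\emptyset$, and let $\nu$ be a conjugation-invariant pseudo-norm on $G$. If $s\nu(g)>0$, then $\phi(g)>0$ for some $\phi$ which is a homogeneous $H$-quasimorphism for all $H\in\mathsf{FM}(G)$. If $g\in[G,G]$ and $H\in\mathsf{FM}(G)$, then
\[s\nu(g)\le8\sup_\phi\frac{\phi(g)\,E_{H,\nu}(H)}{D_H(\phi)},\]
with $\phi$ ranging over homogeneous $H$-quasimorphisms.
\end{thm}

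K\k{e}dra \cite[Theorem 1.1]{Ke} proved that, for a conjugation-invariant word norm $\nu$ on any group, $s\nu(g)>0$ if and only if $\phi(g)>0$ for some homogeneous $\nu$-quasimorphism $\phi$ which is bounded on the generators. There the defect is controlled by $\nu$ itself. Hence this result does not give Bavard's theorem, nor Theorem \ref{kawasaki} when $\nu$ is unbounded on $H$.

At the end of their survey \cite{KKMMM1}, Kawasaki, Kimura, Maruyama, Matsushita and Mimura ask for a Bavard-type duality for invariant partial quasimorphisms. They note that the problem is difficult even without invariance, and describe Theorem \ref{kawasaki} as a very special case.

\subsection{Results}
The main theorem assumes nothing about the group or the norm.

\begin{thm}\label{main}
Let $\nu$ be a conjugation-invariant pseudo-norm on a group $G$, and let $g\in G$. There is a homogeneous conjugation-invariant function $\phi\colon G\to\R$ such that
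\begin{itemize}
\item[(1)] $\phi(g)=s\nu(g)$;
\item[(2)] $|\phi(xy)-\phi(y)|\le\nu(x)$ for all $x,y\in G$;
\item[(3)] $\osc_\phi\le\delta_\nu$. In particular, for all $x,y\in G$,
\[|\phi(xy)-\phi(x)-\phi(y)|\le\min\{\delta_\nu(x),\delta_\nu(y)\}.\]
\end{itemize}
\end{thm}

Every homogeneous function satisfying (2) has $\phi(g)\le s\nu(g)$, so the value in (1) is the largest possible. Since $\delta_\nu\le2\nu$, the theorem contains K\k{e}dra's existence statement. It also sharpens Theorem \ref{kawasaki}, and replaces its hypothesis by one which is necessary and sufficient in the sense of (3) below.

\begin{cor}\label{subgroups}
Let $G$ be c-generated by $H$. In (1) and (2), let $\nu$, $g$ and $\phi$ be as in Theorem \ref{main}; thus $\phi$ does not depend on $H$.
\begin{itemize}
\item[(1)] If $\delta_\nu$ is bounded on $H$, then $\phi$ is an $H$-quasimorphism with $D_H(\phi)\le\sup_H\delta_\nu$.
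\item[(2)] If $H\in\mathsf{FM}(G)$, then $D_H(\phi)\le4E_{H,\nu}(H)$. Hence Theorem \ref{kawasaki} holds with $4$ in place of $8$.
\item[(3)] Some homogeneous $H$-quasimorphism is positive at $g$ if and only if there is a conjugation-invariant norm $\nu$ with $s\nu(g)>0$ and $\sup_H\delta_\nu<\infty$.
\end{itemize}
\end{cor}

We next identify the length which is exactly dual to partial quasimorphisms. It is a weighted relative of the controlled commutator lengths of \cite{Ka16}.

\begin{defi}
Let $\rho$ be a $G$-invariant pseudo-norm on $N$. For $g\in[G,N]$, put
\[cl_{G,\rho}(g)=\inf\Bigl\{\sum_{i=1}^k\rho(x_i)\ ;\ g=[y_1,x_1]\cdots[y_k,x_k],\ y_i\in G,\ x_i\in N\Bigr\},\]
and let $scl_{G,\rho}$ be its stabilization. Let $Q(N,\rho)^G$ be the space of $G$-invariant semi-homogeneous $\rho$-quasimorphisms on $N$.
\end{defi}

\begin{thm}\label{duality}
For all $G$, $N$, $\rho$ as above and all $g\in[G,N]$,
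\[scl_{G,\rho}(g)=\max\{\phi(g)\ ;\ \phi\in Q(N,\rho)^G,\ D^*_\rho(\phi)\le1\}.\]
If $N=G$, or if $s\rho\equiv0$, the maximum is attained by a homogeneous $\phi$. In terms of the usual defect,
\begin{equation}\label{twosided}
scl_{G,\rho}(g)\le\sup\{\phi(g)\ ;\ \phi\in Q(N,\rho)^G,\ D_\rho(\phi)\le1\}\le2\,scl_{G,\rho}(g).
\end{equation}
\end{thm}

This supplies a duality of the kind requested in \cite{KKMMM1}. Taking $N=G$ and $\rho=\nu_H$, we obtain one for $H$-quasimorphisms on every group c-generated by $H$.

\begin{rem}
Semi-homogeneous functions cannot be avoided when $N\ne G$. Let $N=\Z$ in the infinite dihedral group $G$, and let $\rho(m)=|m|$. Then $scl_{G,\rho}(2)=1$, which is attained by $\phi(m)=|m|/2$, while every $G$-invariant homogeneous function vanishes.
\end{rem}

\begin{prop}\label{sharp}
Theorem \ref{main} becomes false if the right-hand side of its displayed inequality is multiplied by a constant $c<1$. Neither constant in \eqref{twosided} can be improved, even for $N=G$.
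\end{prop}

Kawasaki writes $H\in\mathsf{FD}(G)$ if $H$ c-generates $G$ and commutes with some conjugate of itself. The problem posed in \cite[Section 5]{Ka17} is to prove the first assertion of Theorem \ref{kawasaki} with $\mathsf{FD}$ in place of $\mathsf{FM}$ and with semi-homogeneous $\phi$. This statement is false. Let $B_\infty=\bigcup_nB_n$ be the infinite braid group.

\begin{prop}\label{counter}
The group $G=[B_\infty,B_\infty]$ has an abelian subgroup $H\in\mathsf{FD}(G)$ such that every semi-homogeneous $H$-quasimorphism is zero, although $G$ has a conjugation-invariant norm $\nu$ with $s\nu\not\equiv0$.
\end{prop}

Section \ref{proofs} derives Theorems \ref{main} and \ref{duality} and Corollary \ref{subgroups} from the existence of a suitable subadditive function. That function is constructed in Section \ref{construction}. Section \ref{examples} proves Propositions \ref{sharp} and \ref{counter}. Section \ref{symplectic} returns to the symplectic question which motivated Kawasaki's problem.

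\section{Proof of main theorem}\label{proofs}

The constructions in \cite{CZ,Ka17} use an asymptotic commutativity of the whole group to turn it into a normed vector space. This is not available in general. We instead lower $\nu$ to a subadditive function which is antisymmetric up to the size of commutators, without lowering its growth along $g$.

\begin{prop}\label{key}
Let $\nu$ and $\rho$ be $G$-invariant pseudo-norms on $N$, where $\nu$ (but not $\rho$) is allowed to take the value $\infty$. Assume that
\[\nu([y,x])\le\rho(x)\qquad(y\in G,\ x\in N).\]
Let $g\in N$ satisfy $\nu(g)<\infty$. Then there is a $G$-invariant function $L\colon N\to\R$ such that
\begin{itemize}
\item[(a)] $L(1)=0$ and $L(xy)\le L(x)+L(y)$;
\item[(b)] $L(x)\le\nu(x)$;
\item[(c)] $L(x)+L(x^{-1})\le\rho(x)$;
\item[(d)] $L(g^n)\ge n\cdot s\nu(g)$ for every $n\in\Z$.
\end{itemize}
\end{prop}

The proof is postponed to Section \ref{construction}. We say that $\phi\colon N\to\R$ is \textit{dominated} by $L$ if $\phi(xy)-\phi(y)\le L(x)$ for all $x,y\in N$. Applying this also to the pair $(x^{-1},xy)$ gives
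\begin{equation}\label{dom}
-L(x^{-1})\le\phi(xy)-\phi(y)\le L(x),\qquad \osc_\phi(x)\le L(x)+L(x^{-1}).
\end{equation}

Part (2) of the next lemma adapts the scheme of \cite{Ke}, namely McShane extension, homogenization and antisymmetrization, to a function $L$ which is neither symmetric nor positive.

\begin{lem}\label{homog}
Let $L\colon N\to\R$ be $G$-invariant and satisfy (a).
\begin{itemize}
\item[(1)] The limit $sL(x)=\lim_{n\to\infty}L(x^n)/n$ is finite. The function $sL$ is $G$-invariant, semi-homogeneous and dominated by $L$.
\item[(2)] If $g\in N$ and $\tau\in\R$ satisfy $L(g^n)\ge n\tau$ for all $n\in\Z$, then $L$ dominates a homogeneous $N$-invariant function $\phi$ with $\phi(g)=\tau$.
\end{itemize}
\end{lem}

\begin{proof}
We have $(xy)^n=x\,(yxy^{-1})\cdots(y^{n-1}xy^{1-n})\,y^n$. Hence every $f$ dominated by $L$ satisfies
\begin{equation}\label{powers}
f((xy)^n)-f(y^n)\le nL(x)\qquad(n\ge1).
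\end{equation}

(1) The limit exists by Fekete's lemma, and is finite because $L(x^n)\ge-nL(x^{-1})$. Invariance and semi-homogeneity are immediate. Domination follows from \eqref{powers} with $f=L$.

(2) Put
\[f(x)=\inf_{n\in\Z}\bigl(L(xg^{-n})+n\tau\bigr).\]
This is finite, since $L(xg^{-n})\ge L(g^{-n})-L(x^{-1})\ge-n\tau-L(x^{-1})$. By (a), $f$ is dominated by $L$. Also $f(g^m)=m\tau$ for $m\in\Z$: each term of the infimum is at least $m\tau$, with equality for $n=m$. In particular $f(1)=0$, so $f(x^n)/n\in[-L(x^{-1}),L(x)]$ for $n\ge1$.

The multiplicative semigroup of positive integers is commutative, so it has an invariant mean $\mathfrak m$. This is a positive linear functional on bounded sequences with $\mathfrak m(1)=1$ and $\mathfrak m((a_{kn})_n)=\mathfrak m((a_n)_n)$ for all $k\ge1$. Put
\[f_1(x)=\mathfrak m\bigl((f(x^n)/n)_n\bigr),\qquad\phi(x)=\tfrac12\bigl(f_1(x)-f_1(x^{-1})\bigr).\]
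The invariance of $\mathfrak m$ makes $f_1$ semi-homogeneous. So $\phi$ is homogeneous, and $\phi(g)=\tau$. By \eqref{powers}, $f_1$ is dominated by $L$. Since $y^{-1}=(y^{-1}xy)(xy)^{-1}$, we also have
\[f_1(y^{-1})-f_1((xy)^{-1})\le L(y^{-1}xy)=L(x).\]
Thus $\phi$ is dominated by $L$. Finally, $yx^ny^{-1}=[y,x^n]x^n$ gives
\[n\bigl(\phi(yxy^{-1})-\phi(x)\bigr)\le L([y,x^n])\le L(y)+L(y^{-1})\]
for all $n\in\Z$ and $x,y\in N$. Hence $\phi$ is $N$-invariant.
\end{proof}

\begin{lem}\label{easy}
Let $\phi\colon N\to\R$ satisfy $\phi(1)=0$.
\begin{itemize}
\item[(1)] If $\phi$ is $N$-invariant, then $|\phi(xy)-\phi(x)-\phi(y)|\le\min\{\osc_\phi(x),\osc_\phi(y)\}$.
\item[(2)] If $\phi$ is $G$-invariant, then $|\phi([y,x]z)-\phi(z)|\le\osc_\phi(x)$ for $x,z\in N$ and $y\in G$.
\item[(3)] A semi-homogeneous $\rho$-quasimorphism $\phi$ is $N$-invariant, and $D_\rho(\phi)\le D^*_\rho(\phi)\le2D_\rho(\phi)$.
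\end{itemize}
\end{lem}

\begin{proof}
(1) Take $z=1$ in the definition of $\osc_\phi$, and use $\phi(xy)=\phi(yx)$.

(2) Put $w=x^{-1}z$ and $w'=y^{-1}wy$. Then $[y,x]z$ is $G$-conjugate to $xw'$, and $\phi(w')=\phi(w)$. Therefore
\[\phi([y,x]z)-\phi(z)=(\phi(xw')-\phi(w'))-(\phi(xw)-\phi(w)).\]

(3) We have $|\phi(yx^ny^{-1})-\phi(x^n)-\phi(y)-\phi(y^{-1})|\le2D_\rho(\phi)\rho(y)$. Dividing by $n$ and letting $n\to\infty$ gives the invariance. The first inequality follows from (1). The second holds because $\phi(xy)-\phi(y)$ is always within $D_\rho(\phi)\rho(x)$ of $\phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{key} with $N=G$ and $\rho=\delta_\nu$, and then Lemma \ref{homog}(2) with $\tau=s\nu(g)$. The resulting $\phi$ satisfies (1). Assertions (2) and (3) follow from \eqref{dom}, (b), (c) and Lemma \ref{easy}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{subgroups}]
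(1) Since $\delta_\nu$ is a conjugation-invariant pseudo-norm, $\delta_\nu\le(\sup_H\delta_\nu)\,\nu_H$.

(2) We recall from \cite{Ka17} why $\sup_H\delta_\nu\le4E_{H,\nu}(H)$. Let $f\in H$, $y\in G$ and $h_0\in\mathrm D^f_H(H)$. The element $y$ lies in a subgroup generated by finitely many conjugates of $H$. So $hfh^{-1}$ commutes with $y$ for some conjugate $h$ of $h_0$. Then $[y,f]=[y,[f,h]]$, whose norm is at most $2\nu([f,h])\le4\nu(h_0)$.

Now (1) gives $D_H(\phi)\le4E_{H,\nu}(H)$. If $g\in[G,G]$ and $s\nu(g)>0$, then $\phi$ is not a homomorphism. Hence $D_H(\phi)>0$ and $s\nu(g)=\phi(g)\le4\phi(g)E_{H,\nu}(H)/D_H(\phi)$.

(3) Sufficiency follows from (1). Conversely, let $\psi$ be a homogeneous $H$-quasimorphism with $\psi(g)>0$, and put
\[\nu(x)=\sup_{z\in G}|\psi(xz)-\psi(z)|\le|\psi(x)|+D_H(\psi)\nu_H(x).\]
By Lemma \ref{easy}, $\nu$ is a conjugation-invariant pseudo-norm with $\delta_\nu\le\osc_\psi\le2D_H(\psi)\nu_H$. Moreover $s\nu(g)\ge\psi(g)$. Adding $1$ to $\nu$ on $G\setminus\{1\}$ gives the required norm.
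\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Let $\phi\in Q(N,\rho)^G$ satisfy $D^*_\rho(\phi)\le1$. Repeated use of Lemma \ref{easy}(2) gives
\begin{equation}\label{lip}
|\phi(uz)-\phi(z)|\le cl_{G,\rho}(u)\qquad(u\in[G,N],\ z\in N).
\end{equation}
Taking $u=g^n$ and $z=1$, we get $\phi(g)\le scl_{G,\rho}(g)$.

For the converse, let $\nu$ be $cl_{G,\rho}$ on $[G,N]$ and $\infty$ elsewhere on $N$. It is symmetric because $[y,x]^{-1}=[y^{-1},yxy^{-1}]$, and it clearly satisfies the other hypotheses of Proposition \ref{key}. Let $L$ be the resulting function and put $\phi=sL$. By (b) and (d), $\phi(g)=scl_{G,\rho}(g)$. By Lemma \ref{homog}(1), \eqref{dom} and (c), $\phi$ is $G$-invariant and semi-homogeneous with $\osc_\phi\le\rho$. By Lemma \ref{easy}(1) it lies in $Q(N,\rho)^G$. So it attains the maximum.

If $N=G$, we may use the homogeneous function of Lemma \ref{homog}(2) instead. If $s\rho\equiv0$, then $sL$ is already homogeneous, since $0\le L(x^n)+L(x^{-n})\le\rho(x^n)$. Finally, \eqref{twosided} follows from Lemma \ref{easy}(3).
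\end{proof}

\begin{rem}
Bavard's theorem is recovered with its exact constant. Let $N=G$ and let $\rho=1$ on $G\setminus\{1\}$, so that $cl_{G,\rho}=cl$ and $D_\rho=D$. The element $x^{2n}y^{2n}(xy)^{-2n}$ is a product of $n$ commutators \cite[Section 2.2]{C}. So for homogeneous $\phi$ with $D^*_\rho(\phi)\le1$, \eqref{lip} gives $2n|\phi(xy)-\phi(x)-\phi(y)|\le n+1$. Hence $D^*_\rho=2D$ in this case.
\end{rem}

\section{Proof of the existence of the subadditive function}\label{construction}

We keep the notation of Proposition \ref{key} and put $\tau=s\nu(g)$. Let $A$ be the abelian group with generators $\langle x\rangle$, $x\in N$, and relations
\[\langle yxy^{-1}\rangle=\langle x\rangle,\qquad\langle x^{-1}\rangle=-\langle x\rangle\qquad(x\in N,\ y\in G).\]

\begin{lem}\label{cancel}
If $\langle x_1\rangle+\dots+\langle x_k\rangle=0$, then $\nu(x_1\cdots x_k)\le\frac12\sum_i\rho(x_i)$.
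\end{lem}

\begin{proof}
The group $A$ is a direct sum with one summand $\Z$ for each pair $\{C,C^{-1}\}$ of distinct $G$-conjugacy classes in $N$, and one summand $\Z/2$ for each class with $C=C^{-1}$. So, if $k>0$, there are $i<j$ and $y\in G$ with $x_j=yx_i^{-1}y^{-1}$. Write $x_1\cdots x_k=Px_iQx_jR$. Then
\[Px_iQx_jR=\bigl(P[x_i,Qy]P^{-1}\bigr)\cdot PQR.\]
The value of $\nu$ on the first factor is at most $\rho(x_i)=\frac12(\rho(x_i)+\rho(x_j))$. The $k-2$ letters of $PQR$ again sum to zero in $A$, and we conclude by induction.
\end{proof}

We use the following standard form of the Hahn--Banach theorem.

\begin{lem}\label{HB}
Let $B$ be a subgroup of $A$, and let $p\colon B\to\R$ be subadditive with $p(0)=0$. There is a homomorphism $\psi\colon A\to\R$ with $\psi\le p$ on $B$.
\end{lem}

\begin{proof}
The limit $\bar p(c)=\lim_{m\to\infty}p(mc)/m$ exists and lies in $[-p(-c),p(c)]$. The function $\bar p$ is subadditive, and $\bar p(mc)=m\bar p(c)$ for $m\ge0$. So it induces a sublinear functional on the rational vector space $B\otimes\mathbb Q$. The Hahn--Banach theorem, whose proof applies to real-valued functionals over $\mathbb Q$, gives a $\mathbb Q$-linear functional below it. Pull this back to $B$ and extend it to $A$, using that $\R$ is divisible.
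\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By a \textit{decomposition} we mean an expression
\[g^n=u\,x_1\cdots x_k\qquad(n\in\Z,\ k\ge0,\ u,x_i\in N,\ \nu(u)<\infty).\]
Its \textit{class} is $\sum_i\langle x_i\rangle\in A$, and its \textit{cost} is $\nu(u)+\frac12\sum_i\rho(x_i)-n\tau$.

Two decompositions can be multiplied, since
\begin{equation}\label{mult}
(u\,x_1\cdots x_k)(u'x'_1\cdots x'_l)=(uu'')\,x_1\cdots x_k\,x'_1\cdots x'_l
\end{equation}
with $u''$ conjugate to $u'$. The classes add, and the cost of the product is at most the sum of the costs. Likewise $g^{-n}=v\,x_k^{-1}\cdots x_1^{-1}$ with $v$ conjugate to $u^{-1}$. Hence the classes of decompositions form a subgroup $B$ of $A$.

A decomposition of class $0$ has non-negative cost. Indeed, by Lemma \ref{cancel},
\[\nu(u)+\tfrac12\sum_i\rho(x_i)\ge\nu(g^n)\ge|n|\tau.\]
For $c\in B$, let $p(c)$ be the infimum of the costs of the decompositions of class $c$. Multiplying them by a fixed decomposition of class $-c$ shows that $p(c)>-\infty$. Thus $p\colon B\to\R$ is subadditive, and $p(0)=0$ by the trivial decomposition.

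Take $\psi$ as in Lemma \ref{HB}, and put $\ell(x)=\frac12\rho(x)-\psi(\langle x\rangle)$. Then $\ell$ is $G$-invariant and $\ell(x)+\ell(x^{-1})=\rho(x)$. The inequality $\psi\le p$ says that every decomposition satisfies
\begin{equation}\label{lower}
\nu(u)+\sum_i\ell(x_i)\ge n\tau .
\end{equation}
Now define
\[L(x)=\inf\Bigl\{\nu(u)+\sum_{i=1}^k\ell(x_i)\ ;\ x=u\,x_1\cdots x_k,\ k\ge0,\ u,x_i\in N\Bigr\}.\]
This function is $G$-invariant, and $L\le\nu$ and $L\le\ell$. By \eqref{lower} it satisfies (d), and in particular $L(1)=0$. Appending the letter $x^{-1}$ to an expression for $x$ and using \eqref{lower} with $n=0$, we get $L(x)\ge-\ell(x^{-1})$. So $L$ is real-valued. Subadditivity follows from \eqref{mult}, and (c) follows from $L\le\ell$.
\end{proof}

\section{Proof that the constants are optimal and that $\mathsf{FD}$ is not enough}\label{examples}

\begin{proof}[Proof of Proposition \ref{sharp}]
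Let $G$ be the group of increasing homeomorphisms of $\R$ which commute with $T(t)=t+1$, ordered pointwise. Let $\nu(w)$ be the least integer $m\ge0$ with $T^{-m}\le w\le T^m$. This is a conjugation-invariant norm. Put $\rho=\delta_\nu$, so that $\nu\le cl_{G,\rho}$ on $[G,G]$.

Choose $a,b\in G$ with $a,b\ge\mathrm{id}$ and
\[a(0)=0,\quad a(\tfrac14)=\tfrac34,\qquad b(\tfrac12)=\tfrac12,\quad b(-\tfrac14)=\tfrac14.\]
Since $a$ and $b$ have fixed points, every conjugate of $a^n$ or $b^n$ with $n\ge0$ lies between $\mathrm{id}$ and $T$. Hence $\rho(a^n),\rho(b^n)\le1$ for all $n\in\Z$.

For $n\ge3$, put $g_n=b^{-n}a^{-n}(ab)^n\in[G,G]$. For $t_0=-\frac14$ we have $ab(t_0)=t_0+1$, and so $g_n(t_0)\ge t_0+n-2$. Iterating,
\[scl_{G,\rho}(g_n)\ge s\nu(g_n)\ge n-2.\]

Let $\phi$ be a semi-homogeneous $\rho$-quasimorphism with defect $D$. Since $|\phi(a^n)+\phi(a^{-n})|\le D$ for all $n$, we have $\phi(a^{-1})=-\phi(a)$, and similarly for $b$. Therefore
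\[\phi(g_n)\le n\bigl(\phi(ab)-\phi(a)-\phi(b)\bigr)+2D\le(n+2)D.\]
So $\phi(g_n)=s\nu(g_n)$ forces $D\ge(n-2)/(n+2)$, and the supremum in \eqref{twosided} is at most $n+2$ for $g_n$. Letting $n\to\infty$ proves the claims about Theorem \ref{main} and the left inequality of \eqref{twosided}. By Bavard's theorem, the right inequality is an equality when $N=G$ and $\rho=1$ on $G\setminus\{1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Brandenbursky and K\k{e}dra \cite{BK} proved that $G=[B_\infty,B_\infty]$ has a conjugation-invariant norm with non-zero stabilization; see also \cite{Ki}.

The group $G$ consists of the braids of exponent sum zero. Any braid can be brought into $G$ by multiplying it by a power of a distant Artin generator. This has two consequences. First, every commutator in $B_\infty$ is a commutator in $G$, so $G$ is perfect. Second, correcting in this way a braid which exchanges two blocks of strands, we obtain:
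\begin{itemize}
\item[($*$)] for finitely generated subgroups $K,K'$ of $G$, some $G$-conjugate of $K$ commutes with $K'$.
\end{itemize}

Enumerate $G=\{g_1,g_2,\dots\}$. Using ($*$), choose inductively a conjugate $a_i$ of $g_i$ which commutes with $a_1,\dots,a_{i-1}$. The subgroup $H=\langle a_1,a_2,\dots\rangle$ commutes with itself and meets every conjugacy class. Hence $H\in\mathsf{FD}(G)$ and $\nu_H\le1$.

A semi-homogeneous $H$-quasimorphism $\phi$ is therefore an ordinary quasimorphism, say of defect $D$. It is conjugation-invariant, and additive on commuting elements. We finish with Kotschick's argument \cite{Ko}. Write $g\in G$ as a product of $l$ commutators in a finitely generated subgroup $K$. By ($*$), $K$ has $m$ pairwise commuting conjugates for every $m$. The product of the corresponding conjugates of $g$ is again a product of $l$ commutators. By Lemma \ref{easy}, $m|\phi(g)|\le2lD$. Thus $\phi(g)=0$.
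\end{proof}

\section{Which non-displaceable subsets are heavy?}\label{symplectic}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2m$, and put $\vol(M)=\int_M\omega^m$. A Hamiltonian $F\colon[0,1]\times M\to\R$ generates an element $\phi_F$ of the universal cover $\tHam(M)$. It is \textit{normalized} if every $F_t$ has mean zero. The Hamiltonians supported in an open set $U$ generate a subgroup $\tHam_U(M)$. If $U\ne\emptyset$, this subgroup c-generates $\tHam(M)$ by the fragmentation lemma \cite{Ban}.

\begin{defi}
Put $W_j=M\times T^*T^j$ and, for $X\subset M$, put $X_j=X\times T^j\subset W_j$, where the torus $T^j$ is the zero section. We call $X$ \textit{$j$-displaceable} if a compactly supported Hamiltonian diffeomorphism of $W_j$ moves $\bar X_j$ off itself. We call $X$ \textit{$\infty$-displaceable} if this holds for some $j$.

Following \cite{EP09,Ka17}, a non-empty compact set $X$ is \textit{heavy} for $\mu\colon\tHam(M)\to\R$ if
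\[-\mu(\phi_F)\ge\vol(M)\cdot\min_{[0,1]\times X}F\]
for every normalized $F$.
\end{defi}

A $j$-displaceable set is $(j+1)$-displaceable, and ``$1$-displaceable'' is the usual ``stably displaceable''. Sets which are heavy for an asymptotic spectral invariant are stably non-displaceable \cite{EP09}, and a Floer-theoretic characterization of heaviness is given in \cite{MSV}.

Kawasaki proposed a rough converse. Assuming a positive answer to his problem, he showed that for $X$ stably non-displaceable and $F$ normalized and positive on $X$, there is $\mu_F$ with $\mu_F(\phi_F)<0$ which is a semi-homogeneous $\tHam_U(M)$-quasimorphism for all displaceable $U$. Proposition \ref{counter} closes that route. The following theorem is proved directly.

\begin{thm}\label{heavy}
Let $k\in\{0,1,\dots,\infty\}$, and suppose that $M$ is not $(k+2)$-displaceable. There is a semi-homogeneous function $\mu_k\colon\tHam(M)\to\R$ with the following properties.
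\begin{itemize}
\item[(1)] For every non-empty $k$-displaceable open set $U$, $\mu_k$ is a $\tHam_U(M)$-quasimorphism, and $\mu_k(\phi_F)=\int_0^1\int_MF_t\,\omega^m\,dt$ for $F$ supported in $U$.
\item[(2)] Every compact set which is not $(k+2)$-displaceable is heavy for $\mu_k$.
\item[(3)] No $k$-displaceable compact set is heavy for $\mu_k$.
\end{itemize}
In particular, a compact set $X$ is heavy for $\mu_\infty$ if and only if $X\times T^j$ is non-displaceable for every $j$.
\end{thm}

The hypothesis on $M$ is automatic as soon as a set as in (2) exists. The case $k=0$ gives Kawasaki's conclusion with one function for all $X$ and $F$, provided that $X\times T^2$ is non-displaceable. We do not know whether non-displaceability of $X\times S^1$ suffices.

\smallskip
We fix some notation; from now on $F$, $G$, $H$ denote Hamiltonians. Let $W$ be a connected symplectic manifold without boundary. Hamiltonians on $W$ are compactly supported, and $\varphi^t_F$ is the flow of $F$. Identify two Hamiltonians if their flows are homotopic with fixed ends through Hamiltonian flows and, when $W$ is closed, their integrals over $[0,1]\times W$ agree. The classes $\gamma_F$ form a group $\Gamma(W)$. The product $\gamma_F\gamma_G$ is represented by $(F\#G)_t=F_t+G_t\circ(\varphi_F^t)^{-1}$, and also by a concatenation in time. The inverse of $\gamma_F$ is represented by $\bar F_t=-F_t\circ\varphi_F^t$. We have $\Gamma(M)=\tHam(M)\times\R$, where the central factor $\R$ consists of the classes of constants.

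For a non-empty compact set $Y\subset W$, put
\[I_Y(F)=\int_0^1\min_YF_t\,dt,\qquad I(F)=\int_0^1\max_WF_t\,dt,\qquad\|F\|=I(F)+I(\bar F).\]
These quantities are unchanged by reparametrizing time, and additive under concatenation. The function $q(a)=\inf\{I(F);\gamma_F=a\}$ on $\Gamma(W)$ is real-valued, subadditive and conjugation-invariant. Hence
\begin{equation}\label{comm}
q([a,\gamma_K])\le\|K\|\qquad(a\in\Gamma(W)).
\end{equation}

The first lemma is Polterovich's suspension argument (\cite{P98}, \cite[Chapter 6]{P01}).

\begin{lem}\label{susp}
If $I_Y(F)>q(\gamma_F)$ for some $F$, then a compactly supported Hamiltonian diffeomorphism of $W\times T^*S^1$ moves $Y\times S^1$ off $W\times S^1$.
\end{lem}

\begin{proof}
Choose $G$ with $\gamma_G=\gamma_F$ and $I(G)<I_Y(F)$. Then $H=F\#\bar G$ satisfies $\gamma_H=1$ and $I_Y(H)>0$. If $W$ is closed, we normalize $H$; this does not change $I_Y(H)$, because $H$ has total integral zero. After reparametrizing time, there is a family $f_{\lambda,t}$ of Hamiltonian loops with $f_{0,t}=\mathrm{id}$, $f_{1,t}=\varphi_H^t$, and $f_{\lambda,t}=\mathrm{id}$ for $t$ near $0$ and $1$.

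Let $H^\lambda$ and $K$ generate this family in the $t$- and $\lambda$-directions, normalized if $W$ is closed. We use the convention $\iota_{X_K}\omega=-dK$ and the form $\omega+dr\wedge dt$ on $W\times T^*S^1$. Banyaga's identity \cite{Ban}
\begin{equation}\label{banyaga}
\partial_tK=\partial_\lambda H^\lambda+dH^\lambda(X_K)
\end{equation}
shows that
\[\Psi_\lambda(x,t,r)=\bigl(f_{\lambda,t}(x),\,t,\,r-H^\lambda_t(f_{\lambda,t}(x))\bigr)\]
is the Hamiltonian isotopy of $W\times T^*S^1$ generated by $K$.

Since $I_Y(H)>0$, there is a smooth function $b$ on $S^1$ of mean zero with $b(t)<\min_YH_t$. The shift $r\mapsto r+b(t)$ is Hamiltonian. The map $\Psi_1$ followed by this shift sends $W\times S^1$ onto $\{r=b(t)-H_t(x)\}$, which misses $Y\times S^1$. Take the inverse map, and cut off its Hamiltonian outside a neighbourhood of the trace of the compact set $Y\times S^1$.
\end{proof}

\begin{lem}\label{away}
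The conclusion of Lemma \ref{susp} holds whenever $Y$ is displaceable in $W$.
\end{lem}

\begin{proof}
Let $h=\varphi_K^1$ displace $Y$. Choose a compactly supported function $f$ with $f=1$ on $Y$ and $f=0$ on $h^{-1}(Y)$, and let $T>\|K\|$. The commutator $[\gamma_{Tf},\gamma_K]$ is represented by a concatenation $F$ of $Tf$ and $-Tf\circ h^{-1}$. By \eqref{comm}, $I_Y(F)=T>q(\gamma_F)$.
\end{proof}

Fix $k$. For a $k$-displaceable open set $U\subset M$, let $E(U)$ be the infimum of $\|K\|$ over all integers $1\le j\le k+1$ and all Hamiltonians $K$ on $W_j$ with
\[\varphi_K^1(\bar U_j)\cap M_j=\emptyset.\]
By Lemma \ref{away}, $E(U)$ is finite. It does not change when $U$ is moved by a Hamiltonian diffeomorphism of $M$, because such a map preserves $M_j$. Note also that $j$ can be increased without changing $\|K\|$, by multiplying $K$ by a cut-off function of the new momenta.

Let $\Gamma_U\le\Gamma(M)$ be the subgroup of classes of Hamiltonians supported in $U$.

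\begin{prop}\label{estimate}
Let $X\subset M$ be compact and not $(k+2)$-displaceable. Suppose that $\gamma_F=\gamma_G\,s_1\cdots s_n$ in $\Gamma(M)$, where $s_i\in\Gamma_{U_i}$ and each $U_i$ is $k$-displaceable. Then
\[I_X(F)\le I(G)+\sum_{i=1}^nE(U_i).\]
\end{prop}

\begin{proof}
Adding the same constant to $F$ and $G$, we may assume that $G\ge0$. Write $s_i=\gamma_{S_i}$ with $S_i$ supported in $U_i$. Take any $K_i$ as in the definition of $E(U_i)$. We may assume that they are all defined on the same $W=W_j$, with $1\le j\le k+1$.

Choose a cut-off function $\chi$ of the momentum $r\in\R^j$, with $0\le\chi\le1$ and $\chi=1$ on some $V=\{|r|<\varepsilon\}$. We take its support so small that $\varphi^1_{K_i}$ moves the support of $\chi S_i$ off $M_j$ for every $i$. For any Hamiltonian $A$ on $M$, the flow of $\chi A$ equals $\varphi_A^t\times\mathrm{id}$ on $V$. Let $\Gamma_0\le\Gamma(W)$ be the subgroup of classes of Hamiltonians which vanish near $[0,1]\times M_j$. Put $\sigma_i=\gamma_{\chi S_i}$. We claim that
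\[z=(\gamma_{\chi G}\,\sigma_1\cdots\sigma_n)^{-1}\gamma_{\chi F}\in\Gamma_0.\]

Indeed, $z$ has a representative which agrees on $V$ with $C=\overline{G\#S_1\#\cdots\#S_n}\,\#F$. Hence $z\in\gamma_{\chi C}\Gamma_0$. Since $\gamma_C=1$, there is a smooth family $C^\lambda$ of Hamiltonians on $M$ from $C^0=0$ to $C^1=C$, each having total integral zero and time-one map $\mathrm{id}$. The class $\gamma_{\chi C}$ is represented by the path $\lambda\mapsto\varphi^1_{\chi C^\lambda}$. By \eqref{banyaga}, the Hamiltonian $P$ of this path satisfies
\[P_\lambda\circ\varphi^1_{\chi C^\lambda}=\int_0^1(\chi\,\partial_\lambda C^\lambda_t)\circ\varphi^t_{\chi C^\lambda}\,dt.\]
The path fixes $V$ pointwise, so $P_\lambda$ is constant on $V$. Integrating the formula over $M\times\{\mathrm{pt}\}\subset V$ shows that this constant is zero. The claim follows.

Next, $\sigma_i=[\sigma_i,\gamma_{K_i}]\cdot\gamma_{K_i}\sigma_i\gamma_{K_i}^{-1}$, and the second factor lies in $\Gamma_0$ by the choice of $\chi$. Moving all factors from $\Gamma_0$ to the right, we obtain
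\[\gamma_{\chi F}\,z'=\gamma_{\chi G}\,c_1\cdots c_n,\]
where $z'\in\Gamma_0$ and $c_i$ is conjugate to $[\sigma_i,\gamma_{K_i}]$. The left-hand side is represented by a concatenation $F'$ with $I_{X_j}(F')=I_X(F)$. Since $X_{j+1}$ is non-displaceable, Lemma \ref{susp} and \eqref{comm} give
\[I_X(F)\le q(\gamma_{F'})\le I(\chi G)+\sum_i\|K_i\|=I(G)+\sum_i\|K_i\|.\]
It remains to take the infimum over the $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
For $a\in\Gamma(M)$, let $L(a)$ be the infimum of $I(G)+\sum_iE(U_i)$ over all expressions $a=\gamma_G\,s_1\cdots s_n$ as in Proposition \ref{estimate}, with $n\ge0$. That proposition, applied to $X=M$, shows that $L$ is real-valued and that $L(1)=0$. A conjugate of $\Gamma_U$ has the form $\Gamma_{U'}$ with $E(U')=E(U)$. Hence $L$ is conjugation-invariant and subadditive.

By Lemma \ref{homog}(1), $\zeta=sL$ is conjugation-invariant, semi-homogeneous and dominated by $L$. For a constant $c$ we have $L(\gamma_ca)=L(a)+c$, and the same holds for $\zeta$. Therefore
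\[\mu_k(\phi_F)=\int_0^1\!\!\int_MF_t\,\omega^m\,dt-\vol(M)\,\zeta(\gamma_F)\]
is a well-defined, conjugation-invariant, semi-homogeneous function on $\tHam(M)$.

(1) If $s$ is a product of $n$ conjugates of elements of $\Gamma_U$, then $L(s^{\pm1})\le nE(U)$. By \eqref{dom}, $|\zeta(sa)-\zeta(a)|\le nE(U)$ for all $a$, and so
\[|\zeta(sa)-\zeta(s)-\zeta(a)|\le2nE(U).\]
The integral term in $\mu_k$ is a homomorphism on $\Gamma(M)$, and $\zeta(sa)=\zeta(as)$. Thus $\mu_k$ is a $\tHam_U(M)$-quasimorphism of defect at most $2\vol(M)E(U)$. On the subgroup $\Gamma_U$ the function $\zeta$ is bounded and semi-homogeneous, hence zero. This gives the formula in (1).

(2) Let $X$ be compact and not $(k+2)$-displaceable. Proposition \ref{estimate}, applied to the $n$-fold concatenation of $F$, gives $L(\gamma_F^n)\ge nI_X(F)$. So for normalized $F$,
\[-\mu_k(\phi_F)=\vol(M)\,\zeta(\gamma_F)\ge\vol(M)\,I_X(F)\ge\vol(M)\cdot\min_{[0,1]\times X}F.\]

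(3) A $k$-displaceable compact set $X$ has a $k$-displaceable open neighbourhood $U$. Choose a function $f$ supported in $U$ with $f=1$ on $X$, and let $c$ be its mean. By (1),
\[-\mu_k(\phi_{f-c})=-c\vol(M)<(1-c)\vol(M).\]
Hence $X$ is not heavy.
\end{proof}

\end{document}
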